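\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\qed{\hspace*{\fill}$\square$\medskip}
\def\CC{{\mathbb C}}
\def\xx{{\bf x}}
\def\fm{{\mathfrak m}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf First order annihilators and the\\[4pt] logarithmic comparison theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
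\end{center}

\begin{abstract}
We settle Torrelli's problem as to whether the logarithmic comparison theorem for a divisor $f=0$ is equivalent to the annihilator of $1/f$ being generated by differential operators of order one. The second condition is necessary for every reduced divisor. Our main result is that it is not sufficient, even for free divisors. The counterexample is explicit, lives in dimension seven and is strongly Euler homogeneous. Hence it also shows that a strongly Euler homogeneous free divisor may fail the comparison theorem. The problem is a differential analogue of the study of gradient ideals of linear type through their syzygies. On the way we find a free surface whose Jacobian ideal is of linear type but which is not locally quasi-homogeneous, answering a question of Narv\'aez-Macarro.
\end{abstract}

\section*{Introduction}

A paper of Nasrollah Nejad and Simis (\cite{NS}) asks when the gradient ideal of a hypersurface is of linear type. Their idea is to compare the algebra defined by the syzygies with its torsionfree image. The difference is a zeroth local cohomology module, and linear type is obstructed when the entries of the syzygy matrix vanish on too large a set. They then follow this set as the hypersurface moves in a family. We study an analogous problem about differential operators.

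Let $D$ be a reduced divisor in a complex manifold $X$, with local equation $f$. Consider the following two conditions.
\begin{itemize}
\item[(LCT)] The inclusion $\Omega_X^\bullet(\log D)\subset\Omega_X^\bullet(*D)$ of logarithmic forms into meromorphic forms is a quasi-isomorphism of complexes of sheaves.
\item[(A)] At every point, the annihilator of $1/f$ in the ring of differential operators is generated by operators of order one.
\end{itemize}
The first is the {\em logarithmic comparison theorem}. The second is a differential form of linear type, since the operators of order one killing $1/f$ are just the syzygies of the Jacobian ideal. Torrelli raised the problem of whether the two conditions are equivalent (\cite[1.11]{To1}, \cite[\S3.3]{To2}), remarking in the latter reference that (A) might be only necessary. He also asked whether (LCT) forces $-1$ to be the only integer root of the Bernstein polynomial (\cite[\S3.2]{To2}).

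The equivalence is known for weighted homogeneous isolated singularities, for Koszul free divisors and, more generally, for free divisors of Spencer type (\cite{CU}, \cite{To1}, \cite{To2}). For an arbitrary free divisor, Calder\'on-Moreno and Narv\'aez-Macarro (\cite{CN2}) proved that (LCT) holds if and only if a certain Spencer complex is a resolution of $\cO_X(*D)$. Condition (A) only concerns the zeroth homology of this complex. Thus, in the free case, the problem is whether the zeroth homology controls all the rest. Outside the free case, Bath and Saito (\cite{BS}) proved that (LCT) implies (A) for divisors that are everywhere positively weighted homogeneous.

We decide both directions. Condition (LCT) implies (A), as well as the assertion about integer roots, for every reduced divisor (Theorem~\ref{necessity}). This half is short and combines known tools. The substance of the paper is the failure of the converse (Theorem~\ref{main}). On the open subset $zw(w-1)\neq0$ of $\CC^7$, the polynomial
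$$F=xuyv\,\bigl(xy-(u+x)^3v^4\bigr)\bigl(xy-zu^3(v+y)^4\bigr)\,s(s-v)(s-wv)$$
defines a free divisor which satisfies (A) but not (LCT). This divisor is moreover strongly Euler homogeneous. As pointed out by del Valle Rodr\'{\i}guez (\cite[\S1]{dV}), no strongly Euler homogeneous free divisor was known to fail (LCT).

One should view $F$ as a family with parameters $z,w$. The entries of its syzygy matrix vanish along the whole parameter plane, so the symmetric algebra of its gradient ideal has excess dimension. We show that the homology of the augmented Spencer complex is supported on that plane, just like the extra component of the symmetric algebra. The new feature is that the degrees in which this homology appears depend on the weights of an Euler field. Those weights have both signs, and they are arranged so that degree zero is skipped.

The first section deals with arbitrary divisors. The second gives the tools for locating the homology of the Spencer complex. It closes with a surface, the prototype of our construction, which answers a question of Narv\'aez-Macarro (\cite[\S1]{Na2}) by a direct use of the criterion in \cite{NS}. The third section contains the counterexample. No proof depends on machine computation.

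\section{Arbitrary divisors}

\subsection{Preliminaries}

Let $X$ have dimension $n$ and let $\cD_X$ be its sheaf of differential operators. A derivation $\delta$ is {\em logarithmic} if $\delta(f)\in(f)$. These derivations form a module $\Der(-\log f)$, which is the syzygy module of the Jacobian ideal $I_f=(f,\partial f/\partial x_1,\ldots,\partial f/\partial x_n)$. The operators of order at most one that kill $1/f$ are the elements of
$$\Theta_f=\{\delta+\delta(f)/f\;|\;\delta\in\Der(-\log f)\}.$$
Hence (A) means that the map $\cD_X/\cD_X\Theta_f\to\cO_X(*D)$ sending $1$ to $1/f$ is injective.

A meromorphic form $\omega$ is logarithmic if $f\omega$ and $fd\omega$ are holomorphic. The divisor is {\em free} if $\Der(-\log f)$ is locally free. It is {\em strongly Euler homogeneous} if at each $p\in D$ there is a derivation $\delta$ vanishing at $p$ with $\delta(f)=f$.

The following result is due to Mebkhout (\cite[Ch.~II, \S4]{Me}). We recall the argument.

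\begin{Lemma}\label{conservative}
Let $\mathcal N$ be a bounded complex of right $\cD_X$-modules with coherent cohomology. If $\mathcal N\otimes^{\bf L}_{\cD_X}\cO_X=0$ then $\mathcal N$ is exact.
\end{Lemma}
\demo The question is local, so we may assume that $\mathcal N$ is a bounded complex of free modules of finite rank on a polydisc. For a Stein open set $U$, the sections of $\mathcal N\otimes_{\cD_X}\cO_X$ over $U$ form an exact complex of nuclear Fr\'echet spaces. It remains exact after completed tensor product with $\cO_X(V)$, for any open set $V$. Therefore $\mathcal N\otimes_{\cD_X}\cO_{X\times X}$ is exact, where $\cD_X$ acts on the first factor.

The local cohomology of $\cO_{X\times X}$ along the diagonal is concentrated in degree $n$. In that degree it is isomorphic, as a left $\cD_X$-module, to the sheaf $\cD_X^\infty$ of operators of infinite order. So $\mathcal N\otimes_{\cD_X}\cD_X^\infty$ is exact. We conclude because $\cD_X^\infty$ is faithfully flat over $\cD_X$ (see \cite{SKK} for these facts about $\cD_X^\infty$).
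\qed

\subsection{Necessity of the order one condition}

We apply the lemma to induced $\cD_X$-modules. The plan is that of \cite{CN2} for free divisors and of \cite{BS} for positively weighted homogeneous ones; the point is that neither hypothesis is needed.

\begin{Theorem}\label{necessity}
If a reduced divisor satisfies {\rm (LCT)} then $\cD_X/\cD_X\Theta_f\to\cO_X(*D)$ is an isomorphism. In particular {\rm (A)} holds, and $-1$ is the only integer root of the Bernstein polynomial at each point of $D$.
\end{Theorem}
\demo Consider the inclusion of complexes of right $\cD_X$-modules
\begin{equation}\label{induced}
\Omega_X^\bullet(\log D)\otimes_{\cO_X}\cD_X\longrightarrow\Omega_X^\bullet(*D)\otimes_{\cO_X}\cD_X,
\end{equation}
with differential $\omega\otimes\xi\mapsto d\omega\otimes\xi+\sum_i dx_i\wedge\omega\otimes\partial_i\xi$. The terms on the left are coherent. The complex on the right is a resolution of $\Omega_X^n(*D)$, which is coherent over $\cD_X$ by the existence of Bernstein polynomials. Since $\cD_X$ is flat over $\cO_X$, applying $-\otimes^{\bf L}_{\cD_X}\cO_X$ to (\ref{induced}) returns the inclusion in (LCT). By Lemma~\ref{conservative}, applied to the cone, (\ref{induced}) is a quasi-isomorphism.

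Let $\omega_0=dx_1\wedge\cdots\wedge dx_n$. Then $\Omega_X^n(\log D)$ is generated by $\omega_0/f$, while $\Omega_X^{n-1}(\log D)$ consists of the contractions $\iota_\delta\omega_0/f$ with $\delta$ logarithmic. The differential sends $(\iota_\delta\omega_0/f)\otimes1$ to
$$(\omega_0/f)\otimes\bigl(\delta+\dv\delta-\delta(f)/f\bigr).$$
The transpose of this operator is $-(\delta+\delta(f)/f)$. Thus, after passing to left modules, the map induced by (\ref{induced}) in degree $n$ is the map in the statement. Its injectivity is (A). Its surjectivity is equivalent to the assertion about integer roots, by a result of Kashiwara (see \cite[\S3.1]{To2}).
\qed

\section{Structural properties of the Spencer complex}

\subsection{The setup}

From now on $R$ is a polynomial ring over $\CC$ in $n$ variables, localized at one element, and $W$ is its ring of differential operators. Let $f\in R$ be squarefree. By Saito's criterion (\cite{Sa}), $n$ logarithmic derivations form a basis of $\Der(-\log f)$ if and only if their determinant is a unit times $f$. We assume that such a basis exists. Then $\Omega^q(\log f)$ is dual to $\bigwedge^q\Der(-\log f)$.

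Let $g$ be a product of positive powers of all the irreducible factors of $f$. The {\em Spencer complex} $\cS(g)$ (\cite{Ca}, \cite{CN2}) has terms $\cS_q=W\otimes_R\bigwedge^q\Der(-\log f)$ and differential
\begin{align*}
\xi\otimes\delta_1\wedge\cdots\wedge\delta_q\longmapsto{}&\sum_i(-1)^{i-1}\xi\bigl(\delta_i+\delta_i(g)/g\bigr)\otimes\delta_1\wedge\cdots\widehat{\delta_i}\cdots\wedge\delta_q\\
&+\sum_{i<j}(-1)^{i+j}\xi\otimes[\delta_i,\delta_j]\wedge\delta_1\wedge\cdots\widehat{\delta_i}\cdots\widehat{\delta_j}\cdots\wedge\delta_q.
\end{align*}
It is a filtered version of the Koszul complex on the linear forms defining the symmetric algebra of the $R$-module $I_f/(f)$. Let $\cC(g)$ be the augmented complex, with $R_f$ in degree $-1$ and $1\in\cS_0$ mapping to $1/g$. Its homology modules are finitely generated over $W$. They vanish off $V(f)$, where $\cC(g)$ is isomorphic to the usual Spencer resolution. Note that
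\begin{equation}\label{lowdegrees}
H_{-1}(\cC(f))=R_f/Wf^{-1},\qquad H_0(\cC(f))=\ker\bigl(W/W\Theta_f\to R_f\bigr).
\end{equation}

For a left $W$-module $M$ set
$$K(g,M):=\Hom_W(\cS(g),M)=g\,\Omega^\bullet(\log f)\otimes_RM.$$
Under this identification the differential is the de Rham differential.

We use two kinds of coefficients $M$. First suppose that $R=R_0[\xx]$, where $\xx=x_1,\ldots,x_c$ is a subset of the variables, and that $f\in(\xx)$. Let $W_0$ be the ring of differential operators of $R_0$ and let $E$ be a left $W_0$-module. Then $E[[\xx]]=\Hom_{W_0}(W/\xx W,E)$ is a left $W$-module, and adjunction gives
\begin{equation}\label{adjunction}
K(g,E[[\xx]])=\Hom_{W_0}\bigl(\cS(g)/\xx\cS(g),E\bigr).
\end{equation}
Since $R/(\xx)\otimes^{\bf L}_RR_f=0$, the complex $\cS(g)/\xx\cS(g)$ represents $R/(\xx)\otimes^{\bf L}_R\cC(g)$. Second, let $\widehat{\cO}_p$ be the completion of $R$ at a point $p\in V(f)$. By the same argument, $K(g,\widehat{\cO}_p)$ is the $\CC$-dual of the derived fiber $R/\fm_p\otimes^{\bf L}_R\cC(g)$.

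We also need Kashiwara's lemma (\cite[\S1.6]{HTT}). If every element of a $W$-module $N$ is killed by a power of $(\xx)$ then $N=\CC[\partial_1,\ldots,\partial_c]\otimes(0:_N\xx)$. Consequently
\begin{equation}\label{kashiwara}
\Tor_c^R(R/(\xx),N)=(0:_N\xx),\qquad \Tor_i^R(R/(\xx),N)=0\quad(i\neq c).
\end{equation}

\subsection{Support and torsion}

\begin{Definition}\rm
We call $f$ {\em weakly quasi-homogeneous} at $p\in V(f)$ if there are local coordinates centered at $p$, with non-negative integer weights, in which every irreducible factor of $f$ is a unit times a homogeneous function, at least one of these having positive weight.
\end{Definition}

The next lemma is the homogeneity argument of \cite[Remark 1.7.4]{Na1}, allowing multiplicities.

\begin{Lemma}\label{weights}
If $f$ is weakly quasi-homogeneous at $p$ then $K(g,\widehat{\cO}_p)$ is exact.
\end{Lemma}
\demo The complex $K=K(g,\widehat{\cO}_p)$ is a subcomplex of the formal de Rham complex, and is unchanged if $g$ is multiplied by a unit. So assume that $\eta(g)=rg$ with $r>0$, where $\eta$ is the Euler field of the weights. The terms of $K$ are closed submodules, and $K$ is stable under $d$, $\iota_\eta$ and multiplication by $dg/g$. Hence $K$ is the product of its weight spaces. Those of positive weight are exact, since $d\iota_\eta+\iota_\eta d$ is multiplication by the weight.

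A form of weight zero only involves coordinates of weight zero, so it is killed by $\iota_\eta$. If $\omega\in K$ has weight zero, this applies both to $\omega$ and to $(dg/g)\wedge\omega$. Thus $r\omega=\iota_\eta((dg/g)\wedge\omega)=0$.
\qed

\begin{Lemma}\label{support}
Let $Y\subset V(f)$ be closed. If $K(g,\widehat{\cO}_p)$ is exact for every $p\in V(f)\setminus Y$ then the homology of $\cC(g)$ is supported on $Y$.
\end{Lemma}
\demo Otherwise there is an affine open set, disjoint from $Y$, on which the union of the supports of the $H_q(\cC(g))$ is a nonempty smooth irreducible variety $Y'\subset V(f)$, say of codimension $c$. By Kashiwara's lemma, the derived restriction of $\cC(g)$ to $Y'$ has in degree $q+c$ a coherent $\cD_{Y'}$-module $N_q$ with the same support as $H_q(\cC(g))$. A coherent $\cD_{Y'}$-module is projective over $\cO_{Y'}$ on a dense open set (\cite[Lemma 3.3.2]{HTT}). Hence, for general $p\in Y'$, the derived fiber of $\cC(g)$ at $p$ has homology $N_q/\fm_pN_q$ in degree $q+c$. This is nonzero for some $q$, contradicting the exactness of $K(g,\widehat{\cO}_p)$.
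\qed

Once the support is known, the torsion can be read off a complex of power series.

\begin{Proposition}\label{detection}
Let $R=R_0[\xx]$, with $\xx=x_1,\ldots,x_c$ and $f\in(\xx)$. Suppose that the homology of $\cC(g)$ is supported on $V(\xx)$. For an integer $r$, the following are equivalent:
\begin{enumerate}
\item[{\rm (1)}] $H_q(\cC(g))=0$ for all $q\leq r$.
\item[{\rm (2)}] $H^i(K(g,E[[\xx]]))=0$ for all $i\leq r+c$ and all left $W_0$-modules $E$.
\item[{\rm (3)}] The same vanishing holds for all injective left $W_0$-modules $E$.
\end{enumerate}
\end{Proposition}
\demo Set $\mathcal B=\cS(g)/\xx\cS(g)$, a bounded complex of free $W_0$-modules. By (\ref{kashiwara}) one has $H_{q+c}(\mathcal B)=(0:_{H_q(\cC(g))}\xx)$, which vanishes if and only if $H_q(\cC(g))$ does. Thus (1) says that $\mathcal B$ is exact in degrees $\leq r+c$. It is then split exact in these degrees, so (2) follows from (\ref{adjunction}). Clearly (2) implies (3). Finally, for injective $E$ the $i$th cohomology of (\ref{adjunction}) is $\Hom_{W_0}(H_i(\mathcal B),E)$. Taking $E$ to contain $H_i(\mathcal B)$ shows that (3) implies (1).
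\qed

\subsection{A surface with mixed weights}

Lemmas~\ref{weights} and \ref{support} show that a free counterexample to the sufficiency of (A) cannot be weakly quasi-homogeneous everywhere. We are thus led to Euler fields with weights of both signs.

Such fields already occur for ideals of linear type. Locally quasi-homogeneous free divisors have Jacobian ideal of linear type (\cite{CN1}), and Narv\'aez-Macarro observed that no other free divisor with this property was known (\cite[\S1]{Na2}). Here is one. We write $\theta_x=x\,\partial/\partial x$, and likewise for other variables.

\begin{Proposition}\label{surface}
The divisor of $f=(t-xy)(t^2-x^4y^3)$ in $\CC^3$ is free. Its Jacobian ideal is of linear type near the origin, but $f$ is not weakly quasi-homogeneous at the origin.
\end{Proposition}
\demo Set $L=t-xy$, $Q=t^2-x^4y^3$, $\vartheta=3\theta_x-4\theta_y$ and
\begin{align*}
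\eps&=-\theta_x+2\theta_y+\theta_t,\\
\delta_1&=t\partial_x+2x^3y^3\partial_t+(y-2x^2y^2)\vartheta,\\
\delta_2&=2t\partial_y+3x^4y^2\partial_t+(2x-3x^3y)\vartheta.
\end{align*}
These send $L$ to $L,-yL,-2xL$ and $Q$ to $2Q,0,0$, respectively. Hence the cross product of $\delta_1$ and $\delta_2$ is proportional to the gradient of $Q$. Its last coordinate is $2tL$, so the factor is $L$. The determinant of the three fields is then $L\,\eps(Q)=2f$, and they form a basis of $\Der(-\log f)$.

As $\eps(f)=3f$, the ideal $I_f$ is generated by the partial derivatives. Their syzygies are freely generated by $3\delta_1+y\eps$ and $3\delta_2+2x\eps$. So, at the origin, $I_f$ is a perfect ideal of height two with three minimal generators. By \cite[Lemma 3.1]{NS}, such an ideal is of linear type if and only if the entries of its syzygy matrix generate an ideal of height at least three. This holds at the origin, since among the entries are
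$$y^2(24x^2y-10),\qquad x^2(16-27x^2y),\qquad 3t+xy(8-18x^2y).$$
Being of linear type is an open condition.

Finally, the linear part of any logarithmic field at the origin is $\lambda\eps+\lambda_1t\partial_x+\lambda_2t\partial_y$ for some constants. Its eigenvalues $-\lambda,2\lambda,\lambda$ cannot all be non-negative unless they vanish.
\qed

\section{Free divisors along a family}

\subsection{A one-parameter family and its syzygies}

Let $R=R_0[\xx]$, where $R_0=\CC[z^{\pm1}]$ and $\xx=x,u,y,v$. Put $Y=V(\xx)$ and
\begin{gather*}
a=(u+x)^2v^4,\qquad b=zu^3(v+y)^3,\\
P=xy-a(u+x),\qquad Q=xy-b(v+y),\qquad f=xuyv\,PQ.
\end{gather*}
The polynomials $P$ and $Q$ are irreducible, being of degree one in $y$ and $x$, respectively, with coprime coefficients. So $f$ is squarefree. Consider the diagonal fields
\begin{gather*}
\eps=3\theta_x+3\theta_u-2\theta_y-2\theta_v,\\
\alpha=3\theta_x+\theta_y+\theta_v,\qquad\beta=\theta_x+\theta_u+2\theta_y,\qquad\gamma=9\theta_z-3\theta_u.
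\end{gather*}

\begin{Lemma}\label{basis}
The following five derivations form a basis of $\Der(-\log f)$. Each is homogeneous for the weights of $\eps$.
$$\begin{array}{l|c|c}
\qquad\delta&\delta(f)/f&\delta(u)/u\\ \hline
\eps&4&3\\
\delta_1=u\alpha+x\gamma&13u-3x&-3x\\
\delta_2=(y-a)\alpha+a\gamma&13y-25a&-3a\\
\delta_3=(v+y)\beta-8y\theta_z&10(v+y)&v+y\\
\delta_4=x\beta-8b\theta_z&10x-8b&x
\end{array}$$
\end{Lemma}
\demo Differentiation gives
$$\begin{array}{c|ccccc}
&\eps&\alpha&\gamma&\beta&\theta_z\\ \hline
P&P&4P-9xa&9ua&3P&0\\
Q&Q&4Q&0&3Q-8yb&-(v+y)b
\end{array}$$
Therefore $\delta_1,\ldots,\delta_4$ multiply $P$ by $4u$, $4y-13a$, $3(v+y)$, $3x$, and multiply $Q$ by $4u$, $4y-4a$, $3(v+y)$, $3x-8b$. The monomial $xuyv$ has weights $2,5,-3,4$ for $\eps,\alpha,\gamma,\beta$. This yields the table in the statement. Homogeneity holds because $a$ and $b$ have $\eps$-weights $-2$ and $3$.

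The fields $\eps,\alpha,\gamma,\beta,\theta_z$ span the same vector space as $\theta_x,\theta_u,\theta_y,\theta_v,\theta_z$. In terms of them, the five derivations have a block diagonal matrix, with blocks of determinants $1$ and
$$\begin{vmatrix}u&x\\ y-a&a\end{vmatrix}=-P,\qquad\begin{vmatrix}v+y&-8y\\ x&-8b\end{vmatrix}=8Q.$$
So their determinant is a nonzero constant times $zf$, and Saito's criterion applies.
\qed

All five derivations vanish along $Y$. Away from this line there are other Euler fields, with non-negative weights.

\begin{Lemma}\label{charts}
The polynomial $f$ is weakly quasi-homogeneous at every $p\in V(f)\setminus Y$. If $v(p)=0$, one can take $v$ as one of the coordinates.
\end{Lemma}
\demo Write $\sim$ for equality up to a unit at $p$. Below, a primed letter replaces the corresponding coordinate. Coordinates whose weight is not listed are centered at $p$ and given weight zero.

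\smallskip
(i) {\em $y=v=0$ and $x\neq0$ at $p$.} Here $Q=\kappa y-zu^3v^4$, where $\kappa=x-zu^3((v+y)^4-v^4)/y$ is a unit. With $z'=z/\kappa$ one has $Q\sim y-z'u^3v^4$, while $P=xy-(u+x)^3v^4$. Give $v,y$ the weights $1,4$.

\smallskip
(ii) {\em $x=y=v=0$ and $u\neq0$.} With $x'=x/(u+x)^3$ and $z'=zu^3/(u+x)^3$ one has $P\sim x'y-v^4$ and $Q\sim x'y-z'(v+y)^4$. Give $x',y,v$ the weights $3,1,1$.

\smallskip
(iii) {\em $x=u=0$ and $y\neq0$.} Here $P=\kappa x-u^3v^4$, where $\kappa=y-v^4((u+x)^3-u^3)/x$ is a unit. With $x'=\kappa x$ and $z'=\kappa z$ one has $P=x'-u^3v^4$ and $Q\sim x'y-z'u^3(v+y)^4$. Give $u,x'$ the weights $1,3$.

\smallskip
(iv) {\em $x=u=y=0$ and $v\neq0$.} With $y'=y/v^4$ and $z'=z(v+y)^4/v^4$ one has $P\sim xy'-(u+x)^3$ and $Q\sim xy'-z'u^3$. Give $x,u,y'$ the weights $1,1,2$.

\smallskip
(v) {\em $(x,u)\neq(0,0)$ and $(y,v)\neq(0,0)$.} Suppose first that $xy\neq0$. Then $\partial_yP=x\neq0$, and $\partial_zQ=-xy/z\neq0$ if $Q(p)=0$. Since $u,v,P$ do not involve $z$, the divisor has normal crossings at $p$. The same is true if $x=y=0$, for then $P$ and $Q$ are units.

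If $y=0$ and $x\neq0$, then $P$ vanishes at $p$ only when $u+x$ does, and $Q$ only when $u$ does. These cases exclude each other. So, with $y'$ a suitable unit multiple of $y$, the germ is
$$y',\qquad y'(y'-t^3)\ \text{ with }t=u+x,\qquad\text{or}\qquad y't(y'-t^3)\ \text{ with }t=u.$$
Each of these is quasi-homogeneous. The case $x=0$, $y\neq0$ is the same, with $t=v+y$ or $t=v$ and exponent $4$.
\qed

By Lemmas~\ref{weights} and \ref{support}, the homology of $\cC(v^jf)$ is supported on $Y$ for every $j\geq0$.

\subsection{The homology along the parameter line}

We first dispose of degree $-1$.

\begin{Proposition}\label{generation}
One has $Wf^{-1}=R_f$.
\end{Proposition}
\demo Every element of $N=R_f/Wf^{-1}$ is killed by a power of $(\xx)$. It suffices to show that $u^{-k}f^{-1}\in Wf^{-1}$ for all $k\geq0$. Indeed, $Wf^{-1}$ is then stable under division by $u$, which forces $N=0$.

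We induct on $k$. Let $k\geq1$ and let $\mu\in N$ be the class of $u^{-k}f^{-1}$. By induction $u\mu=0$, hence $\theta_u\mu=(\partial_uu-1)\mu=-\mu$. Moreover, $u$ kills $\theta\mu$ for every diagonal field $\theta$. For each $\delta$ in Lemma~\ref{basis}, the operator $\delta+\delta(f)/f+k\,\delta(u)/u$ kills $\mu$. Modulo $u$ one has $a\equiv x^2v^4$ and $b\equiv0$, so
\begin{align}
(\eps+3k+4)\mu&=0,\label{r0}\\
x(\gamma-3k-3)\mu=3x(3\theta_z-k)\mu&=0,\label{r1}\\
y(\alpha+13)\mu-x^2v^4(\alpha-\gamma+3k+25)\mu&=0,\label{r2}\\
(v+y)(\beta+k+10)\mu-8y\theta_z\mu&=0,\label{r3}\\
x(\beta+k+10)\mu&=0.\label{r4}
\end{align}
Multiplying (\ref{r3}) by $x$ and using (\ref{r4}) gives $xy\theta_z\mu=0$. By (\ref{r1}), $xy\mu=0$.

Thus $\nu=x\mu$ is killed by $u$ and $y$, whence $\theta_u\nu=\theta_y\nu=-\nu$. Equations (\ref{r4}) and (\ref{r0}) give $(\beta+k+9)\nu=0$ and $(\eps+3k+1)\nu=0$. It follows that
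$$\theta_x\nu=-(k+6)\nu,\qquad\theta_v\nu=-9\nu,\qquad\alpha\nu=-(3k+28)\nu.$$
Also $\gamma\nu=(3k+3)\nu$ by (\ref{r1}). Now multiply (\ref{r2}) by $x$. The first term vanishes because $xy\mu=0$. Since $x\alpha=(\alpha-3)x$, we get
$$0=x^2v^4(\alpha-\gamma+3k+22)\nu=-(3k+9)\,x^2v^4\nu.$$
Applying $\partial_x^2\partial_v^4$ yields
$$(\theta_x+1)(\theta_x+2)\prod_{i=1}^4(\theta_v+i)\,\nu=0.$$
The operator on the left acts on $\nu$ by a nonzero scalar, so $\nu=0$.

Hence $\theta_x\mu=\theta_u\mu=-\mu$, and (\ref{r0}) becomes $(\theta_y+\theta_v)\mu=\frac{3k-2}{2}\,\mu$. On the other hand, $\mu$ is killed by $y^l$ and $v^l$ for some $l$, hence by $\prod_{i=1}^l(\theta_y+i)$ and by $\prod_{i=1}^l(\theta_v+i)$. So all eigenvalues of $\theta_y+\theta_v$ on $\CC[\theta_y,\theta_v]\mu$ are negative. As $3k-2>0$, we conclude that $\mu=0$.
\qed

The remaining homology is present for exactly one multiplicity of $v$.

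\begin{Proposition}\label{resonance}
Let $E$ be any left $W_0$-module, let $M=E[[\xx]]$ and let $j\geq0$.
\begin{enumerate}
\item[{\rm (a)}] If $j\neq1$ then $K(v^jf,M)$ is exact.
\item[{\rm (b)}] The cohomology of $K(vf,M)$ is $E$ in degrees $4$ and $5$, and zero elsewhere.
\end{enumerate}
\end{Proposition}
\demo Write $K=K(v^jf,M)$. By Proposition~\ref{generation}, $H_{-1}(\cC(v^jf))=0$. So Proposition~\ref{detection}, with $c=4$ and $r=-1$, gives $H^i(K)=0$ for $i\leq3$.

Next we show that $H^4(K)\simeq H^5(K)$. Since the basis in Lemma~\ref{basis} is homogeneous, $K$ is the product of its $\eps$-weight spaces. By Cartan's formula only the space $K_0$ of weight zero contributes to cohomology. Let $K'\subset K_0$ be the kernel of $\iota_\eps$, which is a subcomplex. As $\iota_\eps(du/u)=3$, multiplication by $du/u$ is injective on $K'$ and
$$K_0=K'\oplus(du/u)\wedge K'.$$
Hence $K'$ lives in degrees $0,\ldots,4$ and $H^i(K)=H^i(K')\oplus H^{i-1}(K')$. It follows that $H^3(K')=0$, and then $H^4(K)\simeq H^4(K')\simeq H^5(K)$.

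It remains to compute $H^5(K)$. Let $\omega_0$ be the standard volume form. Then $K^5=v^j\omega_0\otimes M$, while $K^4$ is the sum of the spaces $v^j\iota_\delta\omega_0\otimes M$ as $\delta$ runs through the basis. Therefore
$$H^5(K)=M\Big/\sum_\delta\delta^\sharp M,\qquad\text{where}\quad\delta^\sharp=\delta+\dv\delta+j\,\delta(v)/v.$$
Filter $M$ by giving degree $2$ to $u,v$, degree $3$ to $x,y$ and degree $0$ to $E$. The parts of lowest degree of $\delta_1^\sharp,\ldots,\delta_4^\sharp$ are, respectively,
$$u(\alpha+j+5),\qquad y(\alpha+j+6),\qquad v(\beta+4),\qquad x(\beta+5).$$
Now $\alpha$ and $\beta$ do not involve $z$, and they multiply each monomial in $\xx$ by a non-negative integer. So the four operators in parentheses are invertible on $M$. By successive approximation, $\sum_{i=1}^4\delta_i^\sharp M=(\xx)M$. Finally, $\eps^\sharp=\eps+2-2j$ acts on $M/(\xx)M=E$ as the scalar $2-2j$. Thus $H^5(K)$ is $E$ for $j=1$ and zero otherwise.
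\qed

\subsection{Adding a moving line}

For $j=1$ the torsion sits in the wrong place: it occurs in degree zero, and for a non-reduced equation. Both defects are cured by attaching along $v$ the four lines of Calder\'on-Moreno (\cite{Ca}; see also \cite[\S4]{CMNC}).

Let $A=\CC[w,1/(w(w-1))]$, $R_0'=A[z^{\pm1}]$ and $R'=R_0'[\xx,s]$. Let $W_0'$ and $W'$ be the rings of differential operators of $R_0'$ and $R'$. Set
$$h=s(s-v)(s-wv),\qquad F=fh,\qquad Z=V(\xx,s).$$
Every $\delta\in\Der(-\log f)$ has a lift $\widetilde\delta=\delta+(\delta(v)/v)\,\theta_s$ which is logarithmic for $F$. The fields
$$\rho_1=(s-wv)\partial_w,\qquad\rho_2=s(s-v)\partial_s+w(w-1)v\,\partial_w$$
are logarithmic too; note that $\rho_2(s-wv)=(s-wv)(s+wv-v)$. Their determinant in $\partial_s,\partial_w$ is $\pm h$. By Saito's criterion,
\begin{equation}\label{bigbasis}
\widetilde\eps,\ \widetilde\delta_1,\ \widetilde\delta_2,\ \widetilde\delta_3,\ \widetilde\delta_4,\ \rho_1,\ \rho_2
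\end{equation}
is a basis of $\Der(-\log F)$.

\begin{Lemma}\label{shift}
Let $E$ be an injective left $W_0'$-module. Then, for all $i$,
$$H^i\bigl(K(F,E[[\xx,s]])\bigr)\simeq H^{i-2}\bigl(K(vf,E[[\xx]])\bigr).$$
\end{Lemma}
\demo Since $W_0'$ is a domain, $E$ is divisible. In particular $\partial_w$ is surjective on $E$. Let $E^0$ be its kernel, a $W_0$-module, and put $M=E[[\xx]]$ and $M^0=E^0[[\xx]]$.

Filter $K(F,M[[s]])$ by the number of factors from $\Omega^1(\log f)$. By (\ref{bigbasis}), the graded pieces are $f\Omega^p(\log f)\otimes_R\cP$, where $\cP$ is the complex of relative forms in $ds,dw$ with coefficients in $M[[s]]$ and bases
$$h\quad\text{in degree }0,\qquad\iota_{\rho_1}(ds\wedge dw),\ \iota_{\rho_2}(ds\wedge dw)\quad\text{in degree }1,\qquad ds\wedge dw\quad\text{in degree }2.$$
The first page of the associated spectral sequence has rows $f\Omega^\bullet(\log f)\otimes_RH^q(\cP)$. As usual, their differential is the de Rham differential for the action of $\Der(-\log f)$ on $H^q(\cP)$ by Lie derivatives along the lifts $\widetilde\delta$.

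To compute $H^q(\cP)$, give weight one to $v,s,ds$ and weight zero to everything else. Then $\cP$ is the product of its weight spaces $\cP_k$. The displayed basis elements have weights $3,2,2,1$. So $\cP_0=0$, and $\cP_1=E[[x,u,y]]\,ds\wedge dw$ is concentrated in degree $2$.

Let $k\geq2$ and let $\Omega_k$ be the part of weight $k$ of the full relative de Rham complex of $M[[s]]$. Let $\mathcal L_k$ be the complex $v^kE[[x,u,y]]\to v^kE[[x,u,y]]\,dw$ given by $\partial_w$. We claim that the substitutions $s=0$, $s=v$, $s=wv$ give an exact sequence of complexes
\begin{equation}\label{threelines}
0\to\cP_k\to\Omega_k\to\mathcal L_k^{\oplus3}\to0.
\end{equation}
In each degree, this is obtained from a sequence of finite free $A$-modules by tensoring with $E[[x,u,y]]$. So it suffices to check exactness over $A$. The differences of $0,1,w$ are units in $A$. Hence, by interpolation, binary forms of degree $k\geq2$ take arbitrary values on the three lines, and those vanishing on all three are the multiples of $h$. This proves exactness in degree $0$ and surjectivity in degree $1$. A $1$-form $\iota_\rho(ds\wedge dw)$ restricts to zero on the three lines exactly when the relative field $\rho$ is tangent to them. By (\ref{bigbasis}), this means that $\rho$ is a combination of $\rho_1,\rho_2$. In degree $2$ there is nothing to prove.

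The complexes $\Omega_k$ and $\mathcal L_k$ both have cohomology $v^kE^0[[x,u,y]]$, in degree zero only, by the Poincar\'e lemma in $s$ and the surjectivity of $\partial_w$. The map on cohomology in (\ref{threelines}) is the diagonal. So $\cP_k$ has cohomology only in degree $1$, equal to two copies of $v^kE^0[[x,u,y]]$. Altogether,
$$H^0(\cP)=0,\qquad H^1(\cP)\simeq(v^2M^0)^{\oplus2},\qquad H^2(\cP)\simeq vM/v^2M.$$
These isomorphisms are $R$-linear and respect the action of $\Der(-\log f)$. For $H^1$, this is because $\widetilde\delta$ preserves the part of weight $\geq2$ and commutes with the three substitutions. For $H^2$, it is because $\widetilde\delta$ multiplies the relative form $ds\wedge dw$ by $\delta(v)/v$.

Thus row $1$ of the spectral sequence is $K(v^2f,M^0)^{\oplus2}$, and row $2$ is $K(vf,M)/K(v^2f,M)$. By Proposition~\ref{resonance}\,(a), the former is exact and the latter has the same cohomology as $K(vf,M)$.
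\qed

To rule out (LCT) we use the following trace criterion, which goes back to \cite{CMNC} and \cite{GS} (see \cite[\S2.3]{dV}): if a free divisor satisfies (LCT) near one of its points $p$, then some logarithmic derivation vanishing at $p$ has a linear part of nonzero trace.

\begin{Theorem}\label{main}
Let $X\subset\CC^7$ be the open set $zw(w-1)\neq0$ and let $D\subset X$ be the divisor of
$$F=xuyv\,\bigl(xy-(u+x)^3v^4\bigr)\bigl(xy-zu^3(v+y)^4\bigr)\,s(s-v)(s-wv).$$
Then:
\begin{enumerate}
\item[{\rm (a)}] $D$ is free and strongly Euler homogeneous.
\item[{\rm (b)}] At every point of $X$, the annihilator of $1/F$ is generated by seven operators of order one, and $1/F$ generates $\cO_X(*D)$ over $\cD_X$.
\item[{\rm (c)}] The logarithmic comparison theorem fails in every neighborhood of every point of $Z=\{x=u=y=v=s=0\}$.
\end{enumerate}
\end{Theorem}
\demo We first sort the points $p\in D\setminus Z$ into three types.
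\begin{itemize}
\item $s=v=0$ at $p$. Then $p$ projects to a point of $V(f)\setminus Y$. Take the coordinates of Lemma~\ref{charts}, give $s$ the weight of $v$ and give $w-w(p)$ weight zero. This shows that $F$ is weakly quasi-homogeneous at $p$.
\item $(s,v)\neq(0,0)$ and $h(p)=0$. Exactly one factor of $h$ vanishes at $p$. Use it as a coordinate in place of $s$, of weight one, and give the other coordinates weight zero. Again $F$ is weakly quasi-homogeneous at $p$.
\item $h(p)\neq0$. Near $p$, the divisor is the product of $V(f)$ with $\CC^2$.
\end{itemize}

(a) Freeness is (\ref{bigbasis}). Weak quasi-homogeneity at a point implies strong Euler homogeneity there. By the list above and Lemma~\ref{charts}, it remains to consider the points lying over $Y$. If $s\neq0$ at such a point, then $f$ is a local equation, $\eps$ vanishes at the point and $\eps(f)=4f$. On $Z$ the field $\widetilde\eps=\eps-2\theta_s$ vanishes, and $\widetilde\eps(F)=-2F$.

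\medskip
(b) The complex $K(F,\widehat{\cO}_p)$ is exact for every $p\in D\setminus Z$. For the first two types this is Lemma~\ref{weights}. For the third, the formal Poincar\'e lemma in $s,w$ reduces the claim to the exactness of $K(f,\widehat{\cO}_{p'})$, where $p'$ is the projection of $p$. If $p'\notin Y$, use Lemmas~\ref{charts} and \ref{weights}. If $p'\in Y$, use Proposition~\ref{resonance}\,(a) with $j=0$ and $E=\CC[[z-z(p')]]$.

By Lemma~\ref{support}, the homology of $\cC(F)$ is supported on $Z$, which has codimension $5$. By Lemma~\ref{shift} and Proposition~\ref{resonance}\,(b),
$$H^i\bigl(K(F,E[[\xx,s]])\bigr)=0\qquad\text{for }i\leq5$$
and every injective $W_0'$-module $E$. Proposition~\ref{detection}, with $c=5$ and $r=0$, now gives $H_{-1}(\cC(F))=H_0(\cC(F))=0$. By (\ref{lowdegrees}), the map $W'/W'\Theta_F\to R'_F$ is an isomorphism. Tensoring over $R'$ with the ring of holomorphic germs at any point gives $\cD_X/\cD_X\Theta_F\simeq\cO_X(*D)$. The seven generators are the operators $\delta+\delta(F)/F$, with $\delta$ in (\ref{bigbasis}).

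\medskip
(c) Let $p\in Z$. All the fields in (\ref{bigbasis}) vanish at $p$. Hence the trace of the linear part of any logarithmic derivation at $p$ is a linear combination of their divergences at $p$. One has
$$\dv\widetilde\eps=3+3-2-2-2=0.$$
Each of the other six fields is a combination of diagonal fields and $\partial_w$, with coefficients in $(\xx,s)$. As diagonal fields and $\partial_w$ preserve this ideal, the six divergences lie in it and vanish at $p$. By the trace criterion, (LCT) holds in no neighborhood of $p$.
\qed

\begin{Remark}\rm
Taking products with affine spaces gives counterexamples in every dimension $n\geq7$. Indeed, (a) and the generation in order one clearly persist, and so does the failure of (LCT), by \cite[Lemma 2.2]{CNM}.
\end{Remark}

\begin{Remark}\rm
The syzygies of the partial derivatives of $F$ have all their entries in $(\xx,s)$. So the symmetric algebra of the gradient ideal maps onto a polynomial ring in seven variables over $R_0'$, of dimension $9$, whereas the Rees algebra has dimension $8$. This is the kind of obstruction to linear type studied in \cite{NS}. It does survive the passage to differential operators, but not in degree zero: Lemma~\ref{shift}, Proposition~\ref{resonance}\,(b) and the proof of Proposition~\ref{detection} show that $H_q(\cC(F))\neq0$ exactly for $q=1,2$. In view of \cite{CN2}, this gives a second proof of (c).
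\end{Remark}

We do not know whether dimension seven is optimal.

\begin{Question}\rm
What is the least dimension in which a free divisor can satisfy (A) without satisfying (LCT)?
\end{Question}

\end{document}
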